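\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Hh}{\widehat H}
\newcommand{\Hc}{\check H}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{center}
{\Large\bf Law of large numbers and uniqueness of equilibrium for
coagulation-fragmentation processes with homogeneous rates}
\end{center}
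\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13cm}\small
Infinite systems of merging and splitting clusters are shown to converge,
after rescaling, to the unique mass-conserving solution of the
coagulation-fragmentation equation. The initial measure need only have
finite mass, and the rates may be discontinuous. The error has the optimal
order $N^{-1/2}$ when the second moment is finite. We also prove, for every
$\theta>0$ and every bounded positive kernel, that the Poisson-Dirichlet
distribution $\PD(\theta)$ is the only stationary distribution of the
reversible split-merge process.
\end{minipage}
\end{center}

\section{Introduction}
Coagulation and fragmentation drive the sizes of clusters in opposite
directions. Their competition is described on the macroscopic level by the
equation
\begin{align}
\partial_tc(t,x)={}&\frac12\int_0^x[K(y,x-y)c(t,y)c(t,x-y)-F(y,x-y)c(t,x)]dy\notag\\
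&-\int_0^\infty[K(x,y)c(t,x)c(t,y)-F(x,y)c(t,x+y)]dy, \label{cf}
\end{align}
and on the microscopic level by a Markov process of merging and splitting
clusters. Handa \cite{H} studied such processes, with infinitely many
clusters, for the rates
\begin{equation}
K(x,y)=xy\Hh(x,y),\qquad F(x,y)=(x+y)\Hc(x,y), \label{rates}
\end{equation}
where $\Hh$ and $\Hc$ are homogeneous of a common degree $\lambda\ge0$. In
his limit theorem \cite[Theorems 5.4 and 5.7]{H}, $K$ is divided by $N$ and
the initial clusters form a Poisson process with mean measure $Nc_0$. If
$\Hh,\Hc$ are continuous and $\int(x+x^{4+2\lambda})c_0(dx)<\infty$, then
the empirical measures are tight and their limit points solve (\ref{cf})
weakly. Uniqueness of the solution was left open, and with it convergence
of the sequence.

We settle both points and remove the extra hypotheses. For measurable rates
and any $c_0$ with $\int x\,c_0(dx)<\infty$, there is exactly one weak
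solution which does not gain mass (Theorem \ref{wp}). The whole sequence
converges to it, against every bounded measurable function of a size-biased
cluster (Theorem \ref{lln}). The truncated mean square error is at most a
constant times
\begin{equation}
\ep_N:=\frac1N+\int x\Big(1\wedge\frac xN\Big)c_0(dx). \label{epsN}
\end{equation}
The two degrees need not agree. It suffices that a cluster of size $x$
splits at a rate proportional to $x^\gamma$ with $\gamma>1+\lambda$, whereas
$\gamma=2+\lambda$ in \cite{H}. Neither the finiteness of the mass nor the
strictness of this inequality can be dropped. (See the Remarks in
Section 5.)

That strong fragmentation yields mass-conserving solutions goes back to da
Costa \cite{dC}, who also treated uniqueness for the discrete equation, and
to Escobedo et al.\ \cite{ELMP}. These papers concern kernels $K$ growing at
most linearly in each variable. For faster growth, Banasiak, Lamb and Langer
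\cite{BLL} obtained local classical solutions. Banasiak \cite{Ba} obtained
global ones, for initial densities with higher moments, when
$K\le C(1+x+y)^{\alpha\gamma}$ with $\alpha<1$. (See also \cite{Sh}.) For
$K=xy(x+y)^\lambda$ this requires $\gamma>2+\lambda$ and so excludes the
model of \cite{H}. Particle approximations for more slowly growing rates are
due to Eibeck and Wagner \cite{EW}. Rates of convergence for pure
coagulation, under additional moment conditions, can be found in
\cite{Ko,CF,CB}. From Kolokoltsov \cite{Ko} we take the idea of
differentiating the solution with respect to its initial value. (See also
\cite{MM}.) What is new here is that a fixed point argument of Fujita-Kato
type \cite{FK} bounds these derivatives in total variation in terms of the
mass alone.

Our second subject is the behavior of the process as $t\to\infty$. When
$\Hc=\theta\Hh$ and the total size is one, $\PD(\theta)$ is a reversible
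distribution \cite{MZZ,H}. For constant $\Hh$ and $\theta=1$, Vershik
conjectured that there is no other stationary distribution. Diaconis et al.\
\cite{DMZZ} proved this by representation theory; they suggested an extension
to other $\theta$ but did not pursue it. Schramm's coupling \cite{Sch} covers
$\theta\le1$. (See \cite{GUW,BKLM,CGG}.) To our knowledge the cases of
$\theta>1$ and of nonconstant kernels, the latter raised in
\cite[Section 3]{H}, have remained open. Large parameters are the relevant
ones for the rescaled process, because dividing $K$ by $N$ turns $\theta$
into $N\theta$.

Theorem \ref{erg} gives uniqueness for all $\theta>0$ and all bounded
positive measurable kernels. It also gives convergence from every initial
state when the kernel is comparable to $(x+y)^\lambda$. As Holley and Stroock
\cite{HS} did for stochastic Ising models, we show that stationarity forces
reversibility. Our tool is a Gaussian bound for currents of reversible
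processes, of the kind known from Carne \cite{Ca} and Lyons and Zheng
\cite{LZ}. We apply it to the descendants of one initial cluster.

The paper is arranged as follows. Section 2 defines the processes and
determines their stationary distributions in the reversible case. Section 3
solves (\ref{cf}). Section 4 contains estimates for the rescaled processes,
from which the limit theorem is deduced in Section 5. The proof of a
tightness lemma is deferred to the Appendix.

\section{Split-merge processes and their stationary distributions}
\subsection{The models}
Let $\Omega$ be the set of sequences $z_1\ge z_2\ge\cdots\ge0$ with
$|z|:=\sum z_i<\infty$, with the product topology, and let
$\Omega_1=\{z:|z|=1\}$. We identify $z$ with the point measure
$\sum_{z_i>0}\delta_{z_i}$. Sums over clusters are taken with multiplicity.
We write $\la f,\nu\ra=\int f\,d\nu$ and $\psi_p(x)=x^p$, and $\|\nu\|$ is
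the total variation norm. $B_c$ denotes the bounded Borel functions with
compact support in $(0,\infty)$.

For $N\ge1$ consider the generator
\begin{align}
L^N\Phi(z)={}&\frac1{2N}\sum_{i\ne j}K(z_i,z_j)\big(\Phi(M_{ij}z)-\Phi(z)\big)\notag\\
&+\frac12\sum_i\int_0^{z_i}F(y,z_i-y)\big(\Phi(S_i^{(y)}z)-\Phi(z)\big)dy. \label{gen}
\end{align}
Here $M_{ij}$ merges $z_i$ and $z_j$, and $S_i^{(y)}$ splits $z_i$ into $y$
and $z_i-y$. In Sections 3--5 the rates are given by (\ref{rates}), with
symmetric nonnegative Borel functions $\Hh,\Hc$ such that
\begin{itemize}
\item[(K)] $\Hh(x,y)\le\widehat C(1+x+y)^\lambda$ for some $\lambda\ge0$;
\item[(F)] $\Hc$ is homogeneous of degree $\gamma-2$, where
$\gamma>\beta:=1+\lambda$, and
$\check C:=\int_0^1\Hc(u,1-u)du\in(0,\infty)$.
\end{itemize}
These conditions hold under the standing assumptions (H1) and (H2) of
\cite{H}. Jumps preserve $|z|$, and their total rate is bounded on
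$\{|z|\le R\}$. Hence $L^N$ generates a jump process $Z^N(t)$.

In the rest of this section, $\theta>0$ and $Q$ is a symmetric Borel function
on $\{y,z>0,\ y+z\le1\}$ with $0<Q\le\bar Q<\infty$. Let $X(t)$ be the
process on $\Omega_1$ whose generator $L_1^{(Q,\theta)}$ is (\ref{gen}) with
$N=1$, $K=xyQ$ and $F=\theta(x+y)Q$. We write $j(x,dx')$ for its jump kernel.
This kernel makes sense whenever $|x|\le1$ and has total mass at most
$\Lambda:=(1+\theta)\bar Q/2$.

For a law $\nu$ on $\Omega_1$, define the size-biased correlation measures by
\[
\int f\,dr_k^\nu=\int\nu(dx)\sum_{i_1,\dots,i_k\ \mathrm{distinct}}
x_{i_1}\cdots x_{i_k}f(x_{i_1},\dots,x_{i_k}).
\]
We use two known facts. First, $\PD(\theta)$ is reversible for $X(t)$
\cite[Theorem 2.3 (ii)]{H}. Second, for $\nu=\PD(\theta)$ the measure
$r_k^\nu$ equals
\begin{equation}
r_k^*=\theta^k(1-x_1-\dots-x_k)^{\theta-1}dx_1\cdots dx_k
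\quad\text{on }\{x_i>0,\ \textstyle\sum x_i<1\}. \label{wat}
\end{equation}
(See \cite{W} or \cite[(2.9)]{H}.)

\subsection{An exponential estimate for currents}
Let $\varpi$ be the $\sigma$-finite measure on finite configurations given by
\[
\int u\,d\varpi=\sum_{k\ge0}\frac{\theta^k}{k!}\int
u(\delta_{z_1}+\dots+\delta_{z_k})\frac{dz_1\cdots dz_k}{z_1\cdots z_k}.
\]
For $0<M\le1$ define a measure on finite configurations of total size $M$ by
\[
\int u\,d\pi_M=\sum_{k\ge1}\frac{\theta^{k-1}}{k!}\int
u(\delta_{z_1}+\dots+\delta_{z_k})\frac{M\,dz_1\cdots dz_{k-1}}{z_1\cdots z_k},
\]
where $z_k=M-z_1-\dots-z_{k-1}$ and all $z_i>0$. The measure $\pi_M$ is
infinite, and it gives mass one to the single cluster $\delta_M$.

\begin{lm}\label{ref}
(i) The measure $\pi_M(dA)j(A,dA')$ is symmetric.\\
(ii) $\pi_M(\text{all clusters have size}\ge\delta)\le\delta^{-\theta}$ for
$0<\delta<1$.\\
(iii) For $0<y\le1-M$, the operator
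$B_yu(A)=\sum_{z\in A}zQ(y,z)u(A-\delta_z+\delta_{z+y})$ maps
$L^2(\pi_{M+y})$ to $L^2(\pi_M)$ with norm at most $\bar Q$.
\end{lm}
\begin{proof}
Lebesgue measure on a simplex is invariant under permutations of the
coordinates. Hence, for $f\ge0$,
\begin{equation}
\int\pi_M(dA)\sum_{z\in A}zf(z,A-\delta_z)
=M\int_{|\zeta|<M}f(M-|\zeta|,\zeta)\varpi(d\zeta). \label{palm}
\end{equation}
In particular, $\pi_M$ is the image of $\one_{\{|\zeta|<M\}}\varpi(d\zeta)$
under $\zeta\mapsto\zeta+\delta_{M-|\zeta|}$. The measure in (ii) is therefore
at most $\exp(\theta\int_\delta^1dz/z)=\delta^{-\theta}$.

The definition of $\varpi$ gives
$\int\varpi(d\zeta)\sum_{y\in\zeta}yf(y,\zeta-\delta_y)
=\theta\iint f(y,\zeta)\,dy\,\varpi(d\zeta)$. By this and (\ref{palm}), the
two functions
\[
\sum_{z\in A}\sum_{y\in A-\delta_z}yz\,f(y,z,A-\delta_y-\delta_z),\qquad
\theta\sum_{w\in A}w\int_0^wf(y,w-y,A-\delta_w)dy
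\]
have the same $\pi_M$-integral, namely
\[
M\theta\int_{|\zeta|<M}\varpi(d\zeta)\int_0^{M-|\zeta|}f(y,M-|\zeta|-y,\zeta)dy .
\]
Replacing $f$ by $Qf/2$ proves (i). Finally, Schwarz's inequality and
(\ref{palm}) give
\[
\int(B_yu)^2d\pi_M\le\bar Q^2M^2\int_{|\zeta|<M}
u(\zeta+\delta_{M+y-|\zeta|})^2\varpi(d\zeta)\le\bar Q^2\int u^2d\pi_{M+y}.
\qedhere
\]
\end{proof}

Label each jump by $(y,z,\omega)$, where $y,z$ are the two clusters that
merge or that are created by the split, and $\omega$ consists of the clusters
not involved. A \emph{test function} is a Borel function $G(y,z,\omega)$,
symmetric in $y,z$, with $|G|\le1$. The current $\cJ_T$ is the sum of $G$ over
the merges in $[0,T]$ minus its sum over the splits. Put
\[
\cD G(x)=\sum_{i\ne l}x_ix_lG(x_i,x_l,x-\delta_{x_i}-\delta_{x_l})
-\theta\sum_ix_i\int_0^{x_i}G(y,x_i-y,x-\delta_{x_i})dy .
\]
Then
\begin{equation}
E[\cJ_T]=\frac12\int_0^TE[\cD(QG)(X(s))]ds. \label{cur}
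\end{equation}

At time $0$, color one largest cluster red and all the others white. A
cluster produced by a jump is red if and only if the jump consumes a red
cluster. The red configuration $A(t)$ is finite, and together with the white
configuration $Y(t)$ it forms a Markov process. A merge of a red and a white
cluster is called an \emph{absorption}. Let $n_T$ be the number of absorptions
in $[0,T]$, and let $\cJ^r_T$ be the part of $\cJ_T$ due to jumps involving
red clusters only.

\begin{lm}\label{exp}
For every initial state, every test function, $s>0$ and
$\eta,\delta\in(0,1)$,
\[
E\big[e^{s\cJ_T^r}\eta^{n_T};\ \text{all clusters of $A(T)$ have size}\ge\delta\big]
\le\delta^{-\theta/2}e^{T\{\Lambda(\cosh s-1)+\eta\bar Q\}}.
\]
\end{lm}
\begin{proof}
Let $u_0(A,Y)$ be the indicator that all clusters of $A$ have size at least
$\delta$. Conditioning on the first jump shows that the expectation equals
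$e^{T\cL}u_0(A(0),Y(0))$, where $\cL=\cL_r+\cL_w+\eta B-B1$ and
\begin{align*}
\cL_ru(A,Y)&=\int j(A,dA')\big(e^{s\Gamma_Y(A,A')}u(A',Y)-u(A,Y)\big),\\
\cL_wu(A,Y)&=\int j(Y,dY')\big(u(A,Y')-u(A,Y)\big),\\
Bu(A,Y)&=\sum_{y\in Y}y\,B_y[u(\cdot,Y-\delta_y)](A).
\end{align*}
Here $B1\ge0$ acts by multiplication, and $\Gamma_Y(A,A')=\pm G$ is the
increment of the current. Note that $\Gamma_Y(A',A)=-\Gamma_Y(A,A')$.

Define $[u]=\sup_Y\|u(\cdot,Y)\|_{L^2(\pi_{1-|Y|})}$. By Lemma \ref{ref} and
the inequalities of Schwarz and Minkowski, the four operators are bounded on
the Banach space of Borel functions with norm $\sup|u|+[u]$. Moreover
$[Bu]\le\bar Q[u]$. Neither $e^{-tB1}$ nor $e^{t\cL_w}$ increases $[\,\cdot\,]$,
the latter because it is a Markov kernel acting on $Y$ alone and preserving
$|Y|$. For fixed $Y$ and $M=1-|Y|$, Lemma \ref{ref} (i) and the antisymmetry
of $\Gamma_Y$ yield
\begin{align*}
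\int v\,\cL_rv\,d\pi_M
&=\iint\pi_M(dA)j(A,dA')\Big(\cosh(s\Gamma_Y)v(A)v(A')-\frac{v(A)^2+v(A')^2}2\Big)\\
&\le\Lambda(\cosh s-1)\int v^2d\pi_M .
\end{align*}
Hence $[e^{t\cL_r}u]\le e^{t\Lambda(\cosh s-1)}[u]$. The Lie product formula
now gives
\[
[e^{T\cL}u_0]\le e^{T\{\Lambda(\cosh s-1)+\eta\bar Q\}}[u_0].
\]
By Lemma \ref{ref} (ii), $[u_0]\le\delta^{-\theta/2}$. Since $A(0)$ is an atom
of $\pi_{1-|Y(0)|}$ of mass one, $|u(A(0),Y(0))|\le[u]$ for every $u$.
\end{proof}

\subsection{Uniqueness and convergence to equilibrium}
For $x\in\Omega_1$ put
\[
m_\ep(x)=\sum_ix_i\one_{\{x_i<\ep\}},\qquad
\kappa_\ep(x)=\min\{Q(x_i,x_l):i\ne l,\ x_i,x_l\ge\ep\}>0,
\]
with $\min\emptyset=1$. Let $\nu_t$ be the law of $X(t)$. Consider the
conditions
\begin{equation}
\lim_{\ep\downarrow0}\sup_t\nu_t(m_\ep>a)=0\quad(a>0),\qquad
\lim_{b\downarrow0}\sup_t\nu_t(\kappa_\ep<b)=0\quad(\ep>0). \label{T}
\end{equation}
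Both are automatic when $\nu_t$ does not depend on $t$.

\begin{pr}\label{zero}
Under (\ref{T}), $\sup_G|\int\cD(QG)d\nu_t|\to0$ as $t\to\infty$, where the
supremum is over test functions.
\end{pr}
\begin{proof}
Start the colored process from $\nu_t$. All limits as $T\to\infty$ in Steps 1
and 2 are uniform in $t$ and $G$.

\emph{Step 1.} We show that $E|Y(T)|\to0$. On the event
$\{|Y(T)|>a,\ X_1(0)>a\}$, both colors have total size greater than $a$
throughout $[0,T]$. Whenever also $m_\ep\le a$ and $\kappa_\ep\ge b$, each
color has a cluster of size at least $\ep$. Such a white cluster is then
absorbed at rate at least $b\ep^2$. There are at most $1/\ep$ absorptions of
white clusters of size at least $\ep$, so
\[
P(|Y(T)|>a)\le\nu_t(x_1\le a)+\sup_s\nu_s(m_\ep>a)
+\sup_s\nu_s(\kappa_\ep<b)+\frac1{b\ep^3T}.
\]
We have $E|Y(T)|\le a+P(|Y(T)|>a)$ and
$\nu_t(x_1\le a)\le\nu_t(m_{2a}>1/2)$. The claim follows on letting
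$T\to\infty$ and then $b,\ep,a\downarrow0$ in this order. Jumps involving a
white cluster occur at rate at most $2\Lambda|Y(s)|$. Hence
$E[n_T+|\cJ_T-\cJ_T^r|]=o(T)$.

\emph{Step 2.} Let $E_T$ be the event in Lemma \ref{exp} with $\delta=T^{-2}$.
Splits creating a cluster smaller than $\delta$ occur at rate at most
$\theta\bar Q\delta$. Thus
$P(E_T^c)\le\nu_t(x_1<T^{-2})+\theta\bar Q/T\to0$. For $a,b>0$,
Lemma \ref{exp} gives
\[
P(\cJ_T^r>aT,\ n_T\le bT,\ E_T)\le
T^\theta e^{T\{-sa+\Lambda(\cosh s-1)+\eta\bar Q+b\log(1/\eta)\}}.
\]
Given $a$, choose $s$, then $\eta$, then $b$ so small that the expression in
braces is negative. The same argument applies to $-G$. With Step 1 this shows
that $\cJ_T/T\to0$ in probability. Since $|\cJ_T|$ is dominated by a Poisson
variable of mean $\Lambda T$, also $E|\cJ_T|/T\to0$. By (\ref{cur}),
\[
\lim_{T\to\infty}\sup_{t,G}
\Big|\frac1T\int_0^Tds\int\cD(QG)d\nu_{t+s}\Big|=0 .
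\]

\emph{Step 3.} The process is a discrete-time chain run by a Poisson clock of
rate $\Lambda$. So $\|\nu_{t+s}-\nu_t\|$ is at most the distance between the
Poisson laws with means $\Lambda(t+s)$ and $\Lambda t$. For fixed $s$ this
tends to $0$ as $t\to\infty$. As $|\cD(QG)|\le2\Lambda$, the assertion
follows.
\end{proof}

\begin{lm}\label{id}
Put $e(\nu)=\sup_G|\int\cD G\,d\nu|$. If $e(\nu)\to0$ along a sequence of laws
on $\Omega_1$, then $\|r_k^\nu-r_k^*\|\to0$ for all $k$, and
$\nu\to\PD(\theta)$ weakly.
\end{lm}
\begin{proof}
Symmetrizing $G$ in $y,z$ does not change $\cD G$, so nonsymmetric $G$ may be
used. Let $\bar r(y)=r_1^\nu((y,1])$. Taking $G=g(y)$ gives
\begin{equation}
\|(1-y)r_1^\nu(dy)-\theta\bar r(y)dy\|\le e(\nu). \label{r1}
\end{equation}
Since $\bar r(0)=1$, we have for $y<1$
\[
(1-y)^{-\theta}\bar r(y)-1=\int_{(0,y]}(1-u)^{-\theta-1}
\big(\theta\bar r(u)du-(1-u)r_1^\nu(du)\big).
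\]
Hence $|\bar r(y)-(1-y)^\theta|\le e(\nu)/(1-y)$. By (\ref{r1}),
$r_1^\nu\to r_1^*$ in total variation on each $(0,1-\delta]$. The same then
holds on $(0,1]$, because both are probability measures.

Next let $|f|\le1$, and let $G(y,z,\omega)$ be the sum of
$x_2\cdots x_kf(y,z,x_2,\dots,x_k)$ over $(k-1)$-tuples of distinct clusters
of $\omega$. Then $|G|\le1$, and so
$\|r_{k+1}^\nu-\mathcal Tr_k^\nu\|\le e(\nu)$, where
\[
\int f\,d(\mathcal Tr)=\theta\int r(dw\,dx_2\cdots dx_k)
\int_0^wf(y,w-y,x_2,\dots,x_k)dy .
\]
The operator $\mathcal T$ has norm at most $\theta$, and
$\mathcal Tr_k^*=r_{k+1}^*$ by (\ref{wat}). The first assertion follows by
induction.

Consequently the expectations of all polynomials in the power sums
$\sum_ix_i^n$, $n\ge2$, converge. These power sums are continuous and separate
points on the compact set $\{x\in\Omega:|x|\le1\}$. The Stone-Weierstrass
theorem gives the second assertion.
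\end{proof}

The next lemma is needed only for the convergence statement below. It is
proved in the Appendix.

\begin{lm}\label{tight}
Suppose that, for some $\lambda\ge0$ and $c_1,c_2>0$,
\begin{equation}
c_1(y+z)^\lambda\le Q(y,z)\le c_2(y+z)^\lambda. \label{two}
\end{equation}
Then (\ref{T}) holds for every deterministic initial state in $\Omega_1$.
\end{lm}

\begin{thm}\label{erg}
Let $\theta>0$, and let $Q$ be symmetric, Borel, bounded and strictly
positive.\\
(i) $\PD(\theta)$ is the only stationary distribution of the process generated
by $L_1^{(Q,\theta)}$.\\
(ii) If (\ref{two}) holds, then for every initial distribution
$\nu_t\to\PD(\theta)$ weakly as $t\to\infty$, and
$\|r_k^{\nu_t}-r_k^*\|\to0$ for all $k$.
\end{thm}
\begin{proof}
(i) Let $\nu$ be stationary. By Proposition \ref{zero},
$\int\cD(QG)d\nu=0$ for every test function. Apply this to
$bG\one_{\{Q\ge b\}}/Q$, divide by $b$ and let $b\downarrow0$. Dominated
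convergence gives $e(\nu)=0$, so $\nu=\PD(\theta)$ by Lemma \ref{id}.

(ii) By dominated convergence we may assume that the initial state is
deterministic. We have $|\cD(G\one_{\{y+z<\ep\}})|\le m_\ep+\theta\ep$, and
$Q\ge c_1\ep^\lambda$ on $\{y+z\ge\ep\}$. Therefore
\[
e(\nu_t)\le\frac1{c_1\ep^\lambda}\sup_G\Big|\int\cD(QG)d\nu_t\Big|
+\int m_\ep d\nu_t+\theta\ep .
\]
Lemma \ref{tight} and Proposition \ref{zero} give $e(\nu_t)\to0$, and
Lemma \ref{id} applies.
\end{proof}

\begin{cor}
Let $H>0$ be symmetric, Borel and homogeneous of degree $\lambda\ge0$, with
$\sup_uH(u,1-u)<\infty$. Take $\Hh=H$ and $\Hc=\theta H$. The stationary
distributions of $Z^N(t)$ on $\Omega\setminus\{0\}$ are exactly the laws of
$(VX_i)_{i\ge1}$, where $X$ has law $\PD(N\theta)$ and $V>0$ is independent
of $X$.
\end{cor}
\begin{proof}
On $\{|z|=v\}$ the process $Z^N/v$ has generator
$N^{-1}v^{2+\lambda}L_1^{(H,N\theta)}$. So the laws listed are stationary.
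Conversely, if the law of $Z$ is stationary, then
$E[f(|Z|)L_1^{(H,N\theta)}\Phi(Z/|Z|)]=0$ for all $f\in B_c$ and bounded Borel
$\Phi$. Let $\Phi$ run through the indicators of a countable generating
algebra. It follows that the conditional law of $Z/|Z|$ given $|Z|$ is almost
surely stationary for $L_1^{(H,N\theta)}$. Now apply Theorem \ref{erg} (i).
\end{proof}

\section{The macroscopic equation with finite initial mass}
\subsection{Weak and mild solutions}
From now on we assume (K) and (F). Constants $C$ may depend on the rates. Put
$\Box f(x,y)=f(x+y)-f(x)-f(y)$. A \emph{weak solution} of (\ref{cf}) is a
measurable family $c(t)$ of measures on $(0,\infty)$ such that
$\la\psi_1+\psi_{2+\lambda},c(t)\ra$ is locally integrable on $[0,\infty)$ and
\begin{align*}
\la f,c(t)\ra-\la f,c_0\ra={}&\frac12\int_0^tds\iint K\,\Box f\,dc(s)^{\otimes2}\\
&-\frac12\int_0^tds\int c(s,dx)\int_0^x(F\,\Box f)(y,x-y)dy
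\end{align*}
for all $f\in B_c$ and $t\ge0$, with absolutely convergent integrals. The
integrability requirement is the admissibility condition (A2)(iii) of \cite{H}
for $k=1$. The limit points obtained there satisfy it.

We work with $\mu(t,dx)=x\,c(t,dx)$ and $\mu_0(dx)=x\,c_0(dx)$. Let $\cM_f$ be
the set of finite measures on $(0,\infty)$, and $\cM_{\le\rho}$ the subset of
those with mass at most $\rho$. For signed measures put
$\|\nu\|_p=\int(1+x)^p|\nu|(dx)$. With $k(x,y)=x\Hh(x,y)$ define
\[
\la g,\cC(\nu,\nu')\ra=\iint k(x,y)\big(g(x+y)-g(x)\big)\nu(dx)\nu'(dy).
\]
By (K),
\begin{equation}
\|\cC(\nu,\nu')\|\le C(\|\nu\|_\beta\|\nu'\|+\|\nu\|\|\nu'\|_\beta),\qquad
\la1,\cC(\nu,\nu')\ra=0. \label{bil}
\end{equation}
Define also
\[
Jg(x)=x^\gamma\int_0^1g(ux)\,u\Hc(u,1-u)du,\qquad
a(x)=J1(x)=\frac{\check C}2x^\gamma,\qquad\cA=J-a .
\]
The operator $\cA$ generates a jump process which moves only downwards. Its
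rates are bounded on each $(0,R]$, so its semigroup $P_t$ satisfies $P_t1=1$.
Substituting $f(x)=xg(x)$ turns the weak equation into
\begin{equation}
\la g,\mu(t)\ra=\la g,\mu_0\ra
+\int_0^t\big(\la\cA g,\mu(s)\ra+\la g,\cC_s\ra\big)ds,\qquad g\in B_c, \label{weak}
\end{equation}
where $\cC_s=\cC(\mu(s),\mu(s))$.

\begin{lm}\label{smooth}
$\|\nu P_t\|_\beta\le Ct^{-\beta/\gamma}\|\nu\|$ for $0<t\le1$.
\end{lm}
\begin{proof}
We have $\cA\psi_\gamma=-\kappa\psi_{2\gamma}$ with a constant $\kappa>0$. So
$v(t)=P_t\psi_\gamma(x)$ satisfies $v'\le-\kappa v^2$, and
$v(t)\le1/(\kappa t)$ for all $x$. Jensen's inequality gives
$P_t\psi_\beta\le(\kappa t)^{-\beta/\gamma}$.
\end{proof}

\begin{lm}\label{mildlm}
Let $\mu_0,\mu(t)\in\cM_f$, with $\|\mu(t)\|_\beta$ locally integrable. Then
$c(t)$ is a weak solution with $\|\mu(t)\|\le\|\mu_0\|$ for all $t$ if and
only if
\begin{equation}
\mu(t)=\mu_0P_t+\int_0^t\cC_sP_{t-s}\,ds,\qquad t\ge0. \label{mild}
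\end{equation}
In this case $\|\mu(t)\|=\|\mu_0\|$.
\end{lm}
\begin{proof}
The right side of (\ref{mild}) has total mass $\|\mu_0\|$ by (\ref{bil}). For
$0\le g\in B_c$ we have $P_tg-g=\int_0^tP_s(Jg-ag)ds$. As $ag$ is bounded, so
is $\int_0^tP_sJg\,ds$. Therefore (\ref{mild}) implies (\ref{weak}), with
absolute convergence, by Fubini's theorem.

Conversely, assume (\ref{weak}). Write $\cC_s=\cC_s^+-\cC_s^-$ for the gain
and loss parts, and put
\begin{gather*}
\chi^+(t)=e^{-ta}\mu_0+\int_0^te^{-(t-s)a}\cC_s^+ds,\qquad
\chi^-(t)=\int_0^te^{-(t-s)a}\cC_s^-ds,\\
\cK\nu(t)=\int_0^te^{-(t-s)a}(\nu(s)J)\,ds .
\end{gather*}
Variation of constants on compact sets, where $a$ is bounded, gives
$\mu+\chi^-=\cK\mu+\chi^+$. Iterating and discarding $\cK^n\mu\ge0$, we obtain
\[
\mu+\sum_{n\ge0}\cK^n\chi^-\ge\sum_{n\ge0}\cK^n\chi^+ .
\]
Expand $P_t$ according to the number of jumps. The two series are then seen to
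equal $\int_0^t\cC_s^-P_{t-s}ds$ and $\mu_0P_t+\int_0^t\cC_s^+P_{t-s}ds$. Thus
$\mu(t)$ dominates the right side of (\ref{mild}). Its mass is no larger, so
the two are equal.
\end{proof}

\subsection{Well-posedness and dependence on the initial measure}
\begin{thm}\label{wp}
If $\la\psi_1,c_0\ra<\infty$, there is exactly one weak solution of (\ref{cf})
with $\la\psi_1,c(t)\ra\le\la\psi_1,c_0\ra$ for all $t$. It conserves mass,
and $t\mapsto\mu(t)$ is continuous in total variation.
\end{thm}
\begin{proof}
By Lemma \ref{mildlm} it suffices to study (\ref{mild}). Put
$\sigma=1-\beta/\gamma>0$. For $\tau\le1$, let $\mathcal X_\tau$ be the Banach
space of measurable families of signed measures with norm
\[
\tn\nu=\sup_{t\le\tau}\|\nu(t)\|+\tau^{-\sigma}\int_0^\tau\|\nu(t)\|_\beta dt .
\]
By Lemma \ref{smooth} there is $C_0$, independent of $\tau$, such that
\begin{equation}
\tn{\nu_0P_\cdot}\le C_0\|\nu_0\|,\qquad
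\tn{\textstyle\int_0^\cdot\nu(s)P_{\cdot-s}ds}\le C_0\int_0^\tau\|\nu(s)\|ds. \label{duh}
\end{equation}
Since $\|\nu P_h-\nu\|\le2\int(1-e^{-ha})d|\nu|\to0$ as $h\downarrow0$,
solutions of (\ref{mild}) in $\mathcal X_\tau$ are norm continuous.

\emph{Step 1: uniqueness.} Let $\mu,\mu'\in\mathcal X_\tau$ be two solutions,
possibly signed, and put $d(h)=\int_0^h\|\cC_s-\cC'_s\|ds$. By (\ref{bil}) and
(\ref{duh}),
\[
d(h)\le C\Big(h^\sigma\sup_{s\le h}(\|\mu(s)\|+\|\mu'(s)\|)
+\int_0^h(\|\mu(s)\|_\beta+\|\mu'(s)\|_\beta)ds\Big)d(h).
\]
So $d(h)=0$ for small $h$. Continuity allows us to restart at the last time up
to which the solutions agree. Hence they agree throughout.

\emph{Step 2: local existence.} The bilinear map
$\cB(\nu,\nu')(t)=\int_0^t\cC(\nu(s),\nu'(s))P_{t-s}ds$ has norm at most
$C_1\tau^\sigma$ on $\mathcal X_\tau$. Given $\rho$, put $r=2C_0(\rho+1)$ and
choose $\tau=\tau(\rho)$ with $4C_1\tau^\sigma r\le1$. For any signed $\mu_0$
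with $\|\mu_0\|<\rho+1$, the map $\nu\mapsto\mu_0P_\cdot+\cB(\nu,\nu)$ sends
the ball of radius $r$ into itself and has Lipschitz constant $1/2$ there. Let
$\mu$ be its fixed point.

\emph{Step 3: positivity.} Let $\mu_0\in\cM_{\le\rho}$. Suppose first that $k$
is bounded, and put $\ell=\|\mu_0\|\sup k$. Equation (\ref{mild}) is
equivalent to
\[
\mu(t)=e^{-\ell t}\mu_0P_t+\int_0^te^{-\ell(t-s)}(\cC_s+\ell\mu(s))P_{t-s}ds .
\]
Picard iteration for this equation preserves nonnegative families of mass
$\|\mu_0\|$ and converges uniformly. The limit lies in $\mathcal X_\tau$ by
(\ref{duh}), so it equals $\mu$ by Step 1.

In general, let $\cB_n$ and $\mu^n\ge0$ correspond to $k\one_{\{x+y\le n\}}$.
Then $\tn{\mu^n-\mu}\le2\tn{(\cB_n-\cB)(\mu,\mu)}$, which tends to $0$ by
(\ref{duh}) and dominated convergence. Hence $\mu\ge0$, and so
$\|\mu(\tau)\|=\|\mu_0\|$. The construction can therefore be repeated
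indefinitely with the same $\tau$.
\end{proof}

Write $\mu(t)=U_t\mu_0$. By uniqueness, $U_{t+s}=U_tU_s$. For $\mu$ with
bounded support put $V(\mu)=\mu\cA+\cC(\mu,\mu)$.

\begin{pr}\label{flow}
Let $\rho,T>0$.\\
(i) There are signed kernels $D_t^\mu(x,dy)$, measurable in $(t,\mu,x)$, and
$C=C(\rho,T)$ such that, for $t\le T$ and $\mu,\mu'\in\cM_{\le\rho}$,
\[
\sup_x\|D_t^\mu(x,\cdot)\|\le C,\qquad
\|U_t\mu'-U_t\mu-(\mu'-\mu)D_t^\mu\|\le C\|\mu'-\mu\|^2 .
\]
(ii) For each $R$, $\|U_h\mu-\mu-hV(\mu)\|=O(h^{1+\sigma})$ as $h\downarrow0$,
uniformly in $\mu\in\cM_{\le\rho}$ carried by $(0,R]$.
\end{pr}
\begin{proof}
(i) On $\mathcal X_\tau$ let
$\mathcal R=(I-\cB(U_\cdot\mu,\cdot)-\cB(\cdot,U_\cdot\mu))^{-1}$. This is a
Neumann series of norm at most $2$. The difference
$\Delta=U_\cdot\mu'-U_\cdot\mu$ satisfies $\tn\Delta\le2C_0\|\mu'-\mu\|$ and
\[
\Delta=\mathcal R\big((\mu'-\mu)P_\cdot\big)+\mathcal R\cB(\Delta,\Delta).
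\]
Every term of the series acts on $\mu'-\mu$ through a kernel. These kernels
are measurable in $(t,\mu,x)$, because $U_t\mu$ is a limit of iterated
integrals. So (i) holds for $t\le\tau$ with
$D_t^\mu(x,\cdot)=\mathcal R(\delta_xP_\cdot)(t)$. It extends to $t\le T$ by
finitely many compositions $D^\mu_{t+s}=D_t^\mu D_s^{U_t\mu}$, since $U_t$
preserves $\cM_{\le\rho}$.

(ii) Here constants depend on $R$ and $\rho$. Put
$d(h)=\int_0^h\|\cC_s-\cC_0\|ds$. By (\ref{bil}),
$\|\cC_s-\cC_0\|\le C\|U_s\mu-\mu\|_\beta$. Both $\mu$ and $\cC_0$ are carried
by $(0,2R]$, where $\cA$ is bounded. Thus (\ref{mild}) and (\ref{duh}) give
$d(h)\le Ch^2+Ch^\sigma(h+d(h))$, and hence $d(h)=O(h^{1+\sigma})$. Inserting
this in (\ref{mild}) proves (ii).
\end{proof}

\section{Estimates for the rescaled processes}
The rescaled processes are
\[
\xi^N(t)=\frac1N\sum_{i:\,Z^N_i(t)>0}\delta_{Z_i^N(t)},\qquad
\mu^N(t,dx)=x\,\xi^N(t,dx).
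\]
In this section $Z^N(0)$ is deterministic and $\|\mu^N(0)\|\le\rho$. Constants
depend only on $\rho$, $T$ and the rates.

Let $q^N(\mu,d\Delta)$ be the rate at which $\mu=N^{-1}\sum z_i\delta_{z_i}$
jumps to $\mu+\Delta$. By (\ref{gen}) and the symmetry of the rates,
\begin{equation}
\int\Delta\,q^N(\mu,d\Delta)=V(\mu)
-\frac1{N^2}\sum_iz_i^2k(z_i,z_i)(\delta_{2z_i}-\delta_{z_i}). \label{drift}
\end{equation}
A merge has $\|\Delta\|\le2(z_i+z_j)/N$, and a split has
$\|\Delta\|\le2z_i/N$. Since $\beta<\gamma$, it follows that
\begin{equation}
\Big\|\int\Delta\,q^N(\mu,d\Delta)-V(\mu)\Big\|+\int\|\Delta\|^2q^N(\mu,d\Delta)
\le\frac CN\|\mu\|_{1+\gamma}. \label{err}
\end{equation}

\begin{lm}\label{mom}
We have
\[
E\int_0^T\|\mu^N(t)\|_{1+\gamma}dt\le C(1+\la\psi_1,\mu^N(0)\ra),\qquad
E\int_0^T\|\mu^N(t)\|_\beta dt\le C .
\]
\end{lm}
\begin{proof}
For nondecreasing $w$, (\ref{drift}) shows that the drift of
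$\la w,\mu^N(t)\ra$ at the state $\mu$ is at most $\la w,V(\mu)\ra$. Below,
$c$ denotes positive constants.

For $w=\psi_1$ we have $\cA w=-c\psi_{1+\gamma}$ and
$\la w,\cC(\mu,\mu)\ra\le C\|\mu\|_{1+\beta}$. Since $\beta<\gamma$, the drift
is at most $C-c\|\mu\|_{1+\gamma}$.

Next let $w(x)=1-(1+x)^{-q}$ with $q=(\gamma-\beta)/2$. For $x\ge1$ and
$0<u<1$,
\[
w(x)-w(ux)\ge(1+x)^{-q}\big\{(2/(1+u))^q-1\big\}.
\]
Hence $\cA w(x)\le-c(1+x)^{\gamma-q}\one_{\{x\ge1\}}$. Also
$\la w,\cC(\mu,\mu)\ra\le C\|\mu\|_\beta$. Since $\gamma-q>\beta$, the drift
is at most $C-\|\mu\|_\beta$.

In both cases, integrate over $[0,T]$ and take expectations.
\end{proof}

For $\varphi\in C^2(\mathbf R^2)$ and a Borel function $g$ with $|g|\le1$, set
\[
\Phi_t(\mu)=\varphi(\la1,\mu\ra,\la g,U_t\mu\ra),\qquad
\Phi_t'(\mu)=\partial_1\varphi+\partial_2\varphi\cdot D_t^\mu g .
\]
By Proposition \ref{flow} (i), for $t\le T$ and $\mu,\mu'\in\cM_{\le\rho}$,
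\begin{equation}
|\Phi_t'(\mu)|\le C,\qquad
|\Phi_t(\mu')-\Phi_t(\mu)-\la\Phi_t'(\mu),\mu'-\mu\ra|\le C\|\mu'-\mu\|^2. \label{tay}
\end{equation}
Here and in the next proposition, $C$ also depends on a bound for the first
and second derivatives of $\varphi$ on $[-\rho,\rho]^2$.

\begin{pr}\label{cmp}
For $t\le T$,
\[
|E[\Phi_0(\mu^N(t))]-\Phi_t(\mu^N(0))|
\le C\Big(\frac1N+\sum_i\frac{Z_i^N(0)^2}{N^2}\Big).
\]
In particular, the same bound holds for
$E[\la g,\mu^N(t)-U_t\mu^N(0)\ra^2]$.
\end{pr}
\begin{proof}
All states of the process are carried by $(0,N\rho]$, and
$\Phi_{s+h}(\mu)=\Phi_s(U_h\mu)$. By Proposition \ref{flow} (ii) and
(\ref{tay}), $s\mapsto\Phi_s(\mu)$ is Lipschitz, uniformly over these states,
with right derivative $\la\Phi_s'(\mu),V(\mu)\ra$. The jump rates are bounded,
so Dynkin's formula applies to $\Phi_{t-s}(\mu^N(s))$. It expresses the
difference in question as
\[
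E\int_0^t\Big[\int\big(\Phi_{t-s}(\mu+\Delta)-\Phi_{t-s}(\mu)\big)q^N(\mu,d\Delta)
-\la\Phi_{t-s}'(\mu),V(\mu)\ra\Big]_{\mu=\mu^N(s)}ds .
\]
By (\ref{tay}) and (\ref{err}), the integrand is at most
$CN^{-1}\|\mu^N(s)\|_{1+\gamma}$ in absolute value. Lemma \ref{mom} gives the
first assertion. For the second, take
$\varphi(m,v)=(v-\la g,U_t\mu^N(0)\ra)^2$.
\end{proof}

\section{Convergence to the macroscopic equation}
We now prove the main result. Note that $\ep_N$ in (\ref{epsN}) tends to $0$
whenever $c_0$ has finite mass.

\begin{thm}\label{lln}
Assume (K) and (F), and let $\rho=\la\psi_1,c_0\ra<\infty$. Suppose that the
clusters of $Z^N(0)$ form a Poisson process with mean measure $Nc_0$. Let
$c(t)$ be the solution in Theorem \ref{wp}, let $\mu(t,dx)=x\,c(t,dx)$, and
let $T>0$.\\
(i) There is $C$, depending only on $\rho$, $T$ and the rates, such that
\[
\sup_{t\le T}\ \sup_{|g|\le1}E\big[1\wedge\la g,\mu^N(t)-\mu(t)\ra^2\big]\le C\ep_N ,
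\]
where $g$ ranges over Borel functions.\\
(ii) For every bounded Borel function $g$,
\[
\sup_{t\le T}|\la g,\mu^N(t)-\mu(t)\ra|\to0\quad\text{in probability}.
\]
In particular, $\mu^N\to\mu$ and $\xi^N\to c$ in probability in the Skorohod
spaces over the weak and the vague topology, respectively.
\end{thm}
\begin{proof}
\emph{Step 1.} Fix $t\le T$ and $|g|\le1$. Take a smooth
$\chi:\mathbf R\to[0,1]$ equal to $1$ on $(-\infty,\rho+1]$ and to $0$ on
$[\rho+2,\infty)$. Define $\Phi_s$ as in Section 4, with
\[
\varphi(m,v)=\chi(m)(v-\la g,\mu(t)\ra)^2+1-\chi(m).
\]
Then $\Phi_0(\nu)\ge1\wedge\la g,\nu-\mu(t)\ra^2$ and $\Phi_t(\mu_0)=0$. Put
$\omega(r)=r\wedge r^2$.

If $\|\mu^N(0)\|>\rho+2$, then $\Phi_0(\mu^N(t))=\Phi_t(\mu^N(0))=1$.
Otherwise $(Z_i^N(0)/N)^2\le(\rho+2)\omega(Z_i^N(0)/N)$ for every $i$.
Applying Proposition \ref{cmp} conditionally on $Z^N(0)$, we get
\begin{equation}
|E[\Phi_0(\mu^N(t))]-E[\Phi_t(\mu^N(0))]|
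\le C\Big(\frac1N+N\int\omega(x/N)c_0(dx)\Big)=C\ep_N. \label{s1}
\end{equation}

\emph{Step 2.} For all $\nu,\nu'\in\cM_f$,
\begin{equation}
|\Phi_t(\nu')-\Phi_t(\nu)-\la\Phi_t'(\nu),\nu'-\nu\ra|\le C\omega(\|\nu'-\nu\|). \label{tay2}
\end{equation}
If $\|\nu'-\nu\|\ge1$, this holds because $\Phi_t$ and $\Phi_t'$ are bounded.
Otherwise, either both masses are at most $\rho+3$ and (\ref{tay}) applies, or
both exceed $\rho+2$ and the left side vanishes.

Write $\mu^N(0)=\zeta_1+\dots+\zeta_n$, where the $\zeta_l$ come from
independent Poisson processes with mean measure $Nc_0/n$. Starting from
$\mu_0$, add the centered increments $\zeta_l-\mu_0/n$ one at a time. All the
intermediate measures are nonnegative. By independence, the linear term in
(\ref{tay2}) has mean zero at each step. Hence
\[
E[\Phi_t(\mu^N(0))]\le Cn\,E[\omega(\|\zeta_1\|+\rho/n)]
\le Cn\,E[\Sigma_1^2+\Sigma_2+\rho^2/n^2].
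\]
Here $\Sigma_1$ and $\Sigma_2$ are the contributions to $\|\zeta_1\|$ of the
clusters of size at most $N$ and greater than $N$, respectively. We have
\[
nE[\Sigma_1^2]\le\frac1N\int_{x\le N}x^2c_0(dx)+\frac{\rho^2}n,\qquad
nE[\Sigma_2]=\int_{x>N}x\,c_0(dx).
\]
Letting $n\to\infty$ gives $E[\Phi_t(\mu^N(0))]\le C\ep_N$. Together with
(\ref{s1}) this proves (i).

\emph{Step 3.} The event $\Gamma_N=\{\|\mu^N(0)\|\le\rho+1\}$ has probability
tending to one. Fix $R$. Let $W(t)$ be $N^{-1}$ times the sum of the sizes of
all clusters of size at most $R$ consumed by jumps in $[0,t]$. For $s<t$, the
measures $\mu^N(s)$ and $\mu^N(t)$ have equal mass and share the clusters
untouched in $(s,t]$. Therefore
\begin{equation}
\|\mu^N(t)-\mu^N(s)\|\le2\mu^N(s,(R,\infty))+2(W(t)-W(s)). \label{osc}
\end{equation}
On $\Gamma_N$, for any $r\ge1$, the compensator of $W$ has density at most
\[
\int_{(0,R]}\mu^N(s,dx)\Big(a(x)+\int k(x,y)\mu^N(s,dy)\Big)
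\le C_R\big(r^\lambda+r^{-1}\|\mu^N(s)\|_\beta\big).
\]
The jumps of $W$ are at most $2R/N$. By Lemma \ref{mom}, its martingale part
therefore has second moment at most $C_R/N$ on $\Gamma_N$. Let $t_l=lh$ be a
partition of $[0,T]$. Lemma \ref{mom} and Doob's inequality give
\[
E\big[\max_l(W(t_{l+1})-W(t_l));\Gamma_N\big]\le C_R(hr^\lambda+r^{-1}+N^{-1/2}).
\]
Apply (i) at the times $t_l$ to $g$ and to $\one_{(R,\infty)}$, and use
(\ref{osc}). For $|g|\le1$ we obtain
\begin{multline*}
\limsup_{N\to\infty}E\Big[1\wedge\sup_{t\le T}|\la g,\mu^N(t)-\mu(t)\ra|\Big]\\
\le2\sup_{t\le T}\mu(t,(R,\infty))+C_R(hr^\lambda+r^{-1})
+\sup_{s,t\le T,\ |t-s|\le h}\|\mu(t)-\mu(s)\| .
\end{multline*}
Let $h\downarrow0$, then $r\to\infty$, then $R\to\infty$. The right side tends
to $0$ because $\mu(\cdot)$ is norm continuous. The last assertion follows
since both topologies are metrized by countably many test functions.
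\end{proof}

\noindent\emph{Remarks.}
(i) Finite mass is necessary for the convergence of $\mu^N$, since otherwise
$\|\mu^N(0)\|\to\infty$ in probability.

(ii) If $0<\la\psi_2,c_0\ra<\infty$, then $\ep_N=O(1/N)$. This order is
optimal at every time. Indeed, mass is conserved, so
$\sqrt N\la1,\mu^N(t)-\mu(t)\ra$ converges in law to a centered normal
variable with variance $\la\psi_2,c_0\ra$.

(iii) Equality cannot be allowed in the condition $\gamma>1+\lambda$. The
rates $K=xy$ and $F=1$ have $\lambda=0$ and $\gamma=1$, and for them there is
no global mass-conserving solution with mass greater than one \cite{TV,V}.

(iv) Two questions are not answered here. One is whether the convergence in
Theorem \ref{lln} is uniform over $t\in[0,\infty)$. The other is whether the
process on $\Omega_1$ has a unique stationary distribution when $\Hc/\Hh$ is
not constant.

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{tight}]
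The second condition in (\ref{T}) holds because
$\kappa_\ep\ge1\wedge c_1\ep^\lambda$. We prove the first by comparing
$m_\ep$ with $m_\delta$ on a finer scale $\delta$. Let $x^0$ be the initial
state, and write $L=L_1^{(Q,\theta)}$. Throughout, $\ep$ is smaller than a
constant depending only on $\theta,\lambda,c_1,c_2$ and $\bar Q$.

\emph{Step 1.} Put $\delta=\ep^{3/2}$, $\alpha=\ep^{1/8}$, $b=\ep^{5/8}$ and
\[
\phi(y)=\one_{\{y<\ep\}}\Big(\frac y\ep+b\Big(1\wedge\frac y\delta\Big)\Big),
\qquad\Psi(x)=\exp\sum_i\phi(x_i).
\]
Then $m_\ep/\ep\le\log\Psi\le(m_\ep+\alpha)/\ep$. Each of the two terms of
$\phi$ is subadditive, because its ratio to $y$ is nonincreasing. So merges do
not increase $\Psi$.

Let $S=\sum_ix_i^{1+\lambda}$ and
$S_\delta=\sum_ix_i^{1+\lambda}\one_{\{x_i\ge\delta\}}$. A split changes $\Psi$
only if it creates a cluster smaller than $\ep$. Such splits have total rate
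at most $\theta c_2\ep S$ and multiply $\Psi$ by at most $e^4$. A merge of a
cluster in $[\delta,\ep)$ with a cluster of size at least $\delta$ multiplies
$\Psi$ by at most $e^{-b}$. Such merges have total rate at least
\[
\frac{c_1}2\sum_{l:\,x_l\ge\delta}x_l^{1+\lambda}
\sum_{i\ne l:\,\delta\le x_i<\ep}x_i
\ge\frac{c_1}2S_\delta(m_\ep-m_\delta-\ep).
\]
If $m_\delta\le1/2$, then $S_\delta\ge\delta^\lambda/2\ge S-S_\delta$, and
hence $S_\delta\ge S/2$.

Fix $a$ with $m_\ep(x^0)\le a\le1/2$, and put $p=1+3\lambda/2$. Since
$b\alpha=\ep^{3/4}$, on the set $\{m_\delta\le a,\ m_\ep\ge a+\alpha\}$ we have
\[
\frac{L\Psi}\Psi\le S\Big(e^4\theta c_2\ep-\frac{c_1}4(1-e^{-b})(\alpha-\ep)\Big)
\le-2\ep S\le-\ep^p .
\]
On $\{m_\ep<a+\alpha\}$ we have $\Psi\le\Psi_*:=e^{(a+2\alpha)/\ep}$.
Therefore
\[
L\Psi\le-\ep^p\Psi+C\Psi_*\qquad\text{on }\{m_\delta\le a\}.
\]

\emph{Step 2.} Let $h=2\ep^{-p-1}$ and $s_0=(t-h)\vee0$. Let $\Gamma$ be the
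event that $m_\delta(X(s))\le a$ for all $s\in[s_0,t]$. Apply Dynkin's formula
to $e^{\ep^ps}\Psi(X(s))$, stopped at the first time from $s_0$ on at which
$m_\delta>a$. This gives
\[
E[\Psi(X(t));\Gamma]\le e^{-\ep^p(t-s_0)}E[\Psi(X(s_0))]+C\ep^{-p}\Psi_*
\le C'\ep^{-p}\Psi_* .
\]
In the last inequality we used $\Psi\le e^{2/\ep}$ if $s_0>0$, and
$\Psi(x^0)\le\Psi_*$ if $s_0=0$. Once in $\{m_\delta>a\}$, the process makes
no jump for one unit of time with probability at least $e^{-\Lambda}$. Hence
$P(\Gamma^c)\le e^\Lambda\int_{s_0}^{t+1}\nu_s(m_\delta>a)ds$. By Markov's
inequality,
\begin{equation}
\nu_t(m_\ep>a+3\alpha)\le\ep^{-p-2}
\Big(e^{-\ep^{-7/8}}+\sup_{s\le t+1}\nu_s(m_\delta>a)\Big). \tag{A.1}
\end{equation}

\emph{Step 3.} Put $\ep_{n+1}=\ep_n^{3/2}$ and
\[
a_n=m_{\ep_0}(x^0)+3\sum_{i\ge n}\ep_i^{1/8},\qquad
u_n(t)=\sup_{s\le t}\nu_s(m_{\ep_n}>a_n),
\]
where $\ep_0$ is so small that $a_0\le1/2$. By (A.1) with $\ep=\ep_n$ and
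$a=a_{n+1}$,
\[
u_n(t)\le\ep_n^{-p-2}\big(e^{-\ep_n^{-7/8}}+u_{n+1}(t+1)\big).
\]
One jump increases $m_{\ep_n}$ by at most $2\ep_n$. So exceeding $a_n$ takes
at least $\ep_n^{-7/8}$ jumps, and
$u_n(t+n)\le\exp(2\Lambda(t+n)-\ep_n^{-7/8})$. Also
$\prod_{i\le n}\ep_i^{-1}\le\ep_n^{-3}$. When the recursion is iterated, the
remainder therefore tends to $0$, and we obtain
\[
\sup_{t\ge0}\nu_t(m_{\ep_0}>a_0)\le\sum_{n\ge0}\ep_n^{-3(p+2)}e^{-\ep_n^{-7/8}}.
\]
Both $a_0$ and the right side tend to $0$ as $\ep_0\downarrow0$. This proves
the first condition in (\ref{T}).
\end{proof}

\end{document}
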